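\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\newcommand{\re}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of divergence at the critical index]{Sets of divergence for Bochner--Riesz means at the critical index: Continuous functions and Carleson packing conditions}
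\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B08, 42B15, 42A20, 28A78}
\keywords{Multiple Fourier series, Bochner--Riesz means, sets of divergence, Carleson packing, uniformly perfect sets}

\begin{abstract}
By the theorems of Carleson and Kahane--Katznelson, a subset of the circle is a set of divergence for the Fourier series of a continuous function exactly when it has measure zero. We solve the corresponding problem on the torus $\T^n$, $n\ge2$, for the Bochner--Riesz means of critical order $(n-1)/2$. An arbitrary set $E$ is a set of divergence if and only if it is covered infinitely often by balls $B_i$ which, after dilation by factors $\lambda_i\to\infty$, satisfy a Carleson packing condition. We give two applications. First, the Kahane--Katznelson theorem fails in every dimension $n\ge2$: the critical means of any continuous function converge at some point of every uniformly perfect set, for instance of every arc. For compact porous sets this is the only obstruction. Second, every singular measure is nevertheless carried by a set of divergence.
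\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main results}

Du Bois-Reymond discovered that the Fourier series of a continuous function may diverge at a point. How large the set of such points can be was settled in 1966. Carleson \cite{Car} proved that it always has measure zero, and Kahane and Katznelson \cite{KK} proved that for every set of measure zero there is a continuous function whose Fourier series diverges at all of its points. Thus the sets of divergence on the circle are those which are covered infinitely often by intervals of finite total length.

Bochner \cite{Boc} initiated the study of the spherical means
\[
S_R^\delta f(x)=\sum_{\nu\in\mathbb Z^n,\ |\nu|<R}\Big(1-\frac{|\nu|^2}{R^2}\Big)^{\delta}\,\widehat f(\nu)\,e^{2\pi i\nu\cdot x},
\qquad x\in\T^n=\re^n/\mathbb Z^n.
\]
When $\delta>(n-1)/2$ they converge uniformly for every continuous $f$. At the critical index $\delta=(n-1)/2$ they are the usual partial sums if $n=1$, and in higher dimensions they have long been regarded as the closest analogue of these. Stein showed that the critical means converge almost everywhere for $f\in L^p(\T^n)$, $p>1$ \cite{St1}, and that their Lebesgue constants grow like $\log R$ \cite{St2}; see also \cite[Chapter VII]{SW}. So the theorems of du Bois-Reymond and Carleson both have counterparts for the critical means. From now on we write $S_R=S_R^{(n-1)/2}$.

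This leaves the question of a counterpart for the Kahane--Katznelson theorem: on which sets can $S_Rf$ diverge if $f$ is continuous and $n\ge2$? Related questions have been studied for discontinuous functions. Karagulyan \cite{Kar} showed that, for general sequences of operators with a localization property, every null set is a set of divergence for an indicator function. Carbery, Soria and Vargas \cite{CS, CSV} investigated the sets on which localization can fail for spherical Fourier integrals. For continuous functions and the critical means we know of no earlier description of the sets of divergence, nor of an earlier answer to the question of whether every null set is one.

Our first goal is to give a complete description. It involves no regularity assumption on the set. The difference with the circle is that a single bound on the total size of a cover has to be replaced by a bound at every location and scale.

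\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $E\subset\T^n$ be an arbitrary set. The following are equivalent:
\begin{enumerate}
\item There is $f\in C(\T^n)$ such that $S_Rf(x)$ fails to converge to $f(x)$, as $R\to\infty$, at every $x\in E$.
\item There is a real $f\in C(\T^n)$ such that $\limsup_{R\to\infty}|S_Rf(x)|=\infty$ at every $x\in E$.
\item There are balls $B_i$ and numbers $\lambda_i\to\infty$ such that every point of $E$ belongs to infinitely many $B_i$, and $\{\lambda_iB_i\}_i$ is a Carleson family (cf. Definition \ref{def:carleson}).
\end{enumerate}
\end{theorem}

We call $E$ a \emph{set of divergence} if it has these properties. Our second goal is to decide which concrete sets do. It turns out that the main obstruction has to do with the absence of large gaps, and can occur in sets of arbitrarily small dimension.

\begin{theorem}\label{thm:sets}
Let $n\ge2$ and $E\subset\T^n$.
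\begin{enumerate}
\item If $E$ contains a uniformly perfect set (cf. Definition \ref{def:up}), then $E$ is not a set of divergence.
\item If $E$ is compact and porous (cf. Definition \ref{def:porous}) and contains no uniformly perfect set, then $E$ is a set of divergence.
\item If $E$ is compact and has Hausdorff dimension zero, then $E$ is a set of divergence.
\end{enumerate}
\end{theorem}

In particular, a compact subset of a hyperplane is a set of divergence if and only if it is hereditarily non uniformly perfect in the sense of \cite{SSS}. Our last main result shows that the obstruction disappears if one only asks for divergence almost everywhere with respect to a given measure.

\begin{theorem}\label{thm:measures}
Let $n\ge2$ and let $\mu$ be a finite positive Borel measure on $\T^n$. Then $S_Rf\to f$ $\mu$-almost everywhere for every $f\in C(\T^n)$ if and only if $\mu$ is absolutely continuous with respect to Lebesgue measure. If $\mu$ is singular, there is $f\in C(\T^n)$ with $\limsup_{R\to\infty}|S_Rf|=\infty$ $\mu$-almost everywhere.
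\end{theorem}

\begin{corollary}\label{cor}
The Kahane--Katznelson theorem fails for the critical means in every dimension $n\ge2$. For every $f\in C(\T^n)$, each line segment contains a point at which $S_Rf$ converges to $f$, although on a given segment the divergence may take place almost everywhere with respect to length. For each $0<s<n$ there is a compact set of Hausdorff dimension $s$ which is not a set of divergence, while some sets of divergence have Hausdorff dimension $n$.
\end{corollary}

To deduce the corollary, note that segments and self-similar Cantor sets are uniformly perfect, so that Theorem \ref{thm:sets} applies to them. Then apply Theorem \ref{thm:measures} to length on a segment, and to a sum of normalized Hausdorff measures on Cantor sets whose dimensions increase to $n$. The contrast between Theorems \ref{thm:sets} and \ref{thm:measures} resembles the one for Lipschitz functions between the null sets of Preiss \cite{Pre}, which always contain a point of differentiability, and the theorem of De Philippis and Rindler \cite{DPR}.

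Let us explain the role of the dimension. For $S_Rf(x)$ to be large, $f$ must correlate with the spherical wave of frequency $R$ centered at $x$ on many dyadic annuli. On the line, one exponential serves all centers at once. For $n\ge2$, waves whose centers are many wavelengths apart are almost orthogonal, so each annulus serves only a few centers. We quantify this with the Hal\'asz--Montgomery argument for large values (see \cite[Chapter 7]{Mon}). The resulting cubes are then thinned out by a weighted selection. This is a version of the strategy which relates McMullen's absolute game \cite{McM} to the potential game in \cite[Appendix C]{FSU}; here it must also preserve a Carleson packing condition. The connection between such games and uniformly perfect sets is studied in \cite{BHNS}. Finally, to produce divergence we prescribe a function separately on the layers of a nested cover with small packing constant. This technique is that of the good $\varepsilon_0$-covers used for elliptic measure in \cite{KKPT, CHMT}. No theorem from these works is needed in the proofs.

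Section \ref{sec:prelim} contains notation, definitions and the estimates for the kernel. In Section \ref{sec:main} we obtain Theorem \ref{thm:main} as part of the more precise Theorem \ref{thm:general}. The latter is used in Section \ref{sec:appl} to prove Theorems \ref{thm:sets} and \ref{thm:measures}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.2cm}
\item Throughout, $n\ge2$ and $\delta=(n-1)/2$. Functions on $\T^n$ are identified with periodic functions on $\re^n$. We write $|x-y|$ for the flat distance and $|A|$ for Lebesgue measure.

\item Unless we say otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $n$.

\item $B(x,r)$ is an open ball, and $\lambda B(x,r)=B(x,\lambda r)$.

\item For $k\ge0$, $\dd_k$ is the partition into half-open dyadic cubes of side $2^{-k}$, and $\Ex_kf$ is obtained by averaging $f$ on each of these cubes. A cube $Q$ has side $\ell(Q)$ and center $x_Q$. For odd $a$, the concentric dilate $aQ$ is a union of dyadic cubes of side $\ell(Q)$.

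\item All families are countable and indexed, so repeated members are counted with multiplicity.
\end{list}

\subsection{Some definitions}

\begin{definition}[\textbf{Carleson family}]\label{def:carleson}
A family of balls $B(x_i,\rho_i)\subset\T^n$, $0<\rho_i\le1$, is a Carleson family if
\[
\sup_{x\in\T^n,\ r>0}\ \frac1{r^n}\sum_{i:\ |x_i-x|<r,\ \rho_i\le r}\rho_i^n<\infty .
\]
In particular $\sum_i\rho_i^n<\infty$.
\end{definition}

\begin{definition}[\textbf{Uniformly perfect set}]\label{def:up}
A non-empty compact set $F$ is uniformly perfect if there are $\Lambda>1$ and $r_0>0$ such that $F$ meets the annulus $\{y:r\le|y-x|\le\Lambda r\}$ whenever $x\in F$ and $0<r<r_0$.
\end{definition}

\begin{definition}[\textbf{Porous set}]\label{def:porous}
A set $E$ is porous if there is $\eta>0$ such that every ball $B(x,r)$ with $x\in E$ and $r\le1/4$ contains a ball of radius $\eta r$ disjoint from $E$.
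\end{definition}

\subsection{Thin families and sieves}

We shall work with two dyadic versions of condition (c) in Theorem \ref{thm:main}. The first is permissive, which makes it easy to verify. The second is rigid, which makes it easy to use.

\begin{definition}[\textbf{Thin family}]\label{def:thin}
A \emph{pair} $(P,Q)$ consists of two dyadic cubes $Q\subset P$. Its \emph{depth} is $\log_2(\ell(P)/\ell(Q))$. Given a family $\Pi$ of pairs, set
\[
N(d)=\sup_{P_0\text{ dyadic}}\ \frac1{|P_0|}\sum_{\substack{(P,Q)\in\Pi\text{ of depth }d\\ P\subset P_0}}|P| .
\]
We say that $\Pi$ is \emph{thin} if it has finitely many members of each depth and
\[
\limsup_{d\to\infty}N(d)^{1/d}\le1 .
\]
It \emph{captures} a point $x$ if $x\in Q$ for pairs $(P,Q)\in\Pi$ with $\ell(P)$ arbitrarily small.
\end{definition}

\begin{definition}[\textbf{Sieve}]\label{def:sieve}
A \emph{sieve} consists of
\begin{itemize}
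\item integers $2=k_0<k_1<\cdots$ whose gaps $m_p=k_{p+1}-k_p\ge2$ are non-decreasing and tend to infinity,
\item subsets $\cH_p\subset\dd_{k_p}$, $p\ge0$, and
\item for each $V\in\cH_p$, one cube $V'\in\dd_{k_{p+1}}$ with $V'\subset V$,
\end{itemize}
such that
\begin{equation}\label{eq:sieve}
\sum_{q>p}\ \sum_{V\in\cH_q,\ V\subset V_0}|V|\le7\cdot2^{-nk_{p+1}}
\qquad\text{for all }p\ge0\text{ and }V_0\in\dd_{k_p}.
\end{equation}
The sieve \emph{captures} $x$ if $x\in V'$ for infinitely many $V\in\bigcup_p\cH_p$.
\end{definition}

\subsection{Kernel estimates}

Let $b_R(\xi)=(1-|\xi|^2/R^2)_+^\delta$ and let $K_R$ be its inverse Fourier transform on $\re^n$. The formula for $K_1$ in terms of $J_{n-1/2}$, and the asymptotics of Bessel functions \cite[Chapter IV, Theorem 4.15 and Lemma 3.11]{SW}, give $|K_R|\lesssim R^n$ and
\begin{equation}\label{eq:bessel}
K_R(y)=c_n\,e_R(y)+O\big(R^{-1}|y|^{-n-1}\big)\quad\text{for }|y|\ge\frac1R,
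\end{equation}
where $c_n>0$ and
\[
e_R(y):=\frac{\cos(2\pi R|y|-n\pi/2)}{|y|^{n}} .
\]
For $R\rho\ge2$ we put
\[
\kappa_{R,\rho}=e_R\,\mathbf 1_{\{1/R<|y|<\rho\}} .
\]
The next lemma is a form of Stein's comparison between series and integrals at the critical index \cite{St1,St2}. We include a proof.

\begin{lemma}\label{lem:model}
If $f\in L^\infty(\T^n)$, $x\in\T^n$ and $R\ge8$, then
\[
\Big|S_Rf(x)-c_n\int_{\re^n}f(x+y)\,\kappa_{R,1/4}(y)\,dy\Big|\lesssim\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_c^\infty(B(0,1/4))$ equal to $1$ on $B(0,1/8)$. By \eqref{eq:bessel}, $\|\chi K_R-c_n\kappa_{R,1/4}\|_{1}\lesssim1$. It is therefore enough to show that the periodic kernel of $S_R$ differs from $\chi K_R$ by a function of bounded norm in $L^2(\T^n)$. By Parseval's identity, this means that
\begin{equation}\label{eq:parseval}
\sum_{\nu\in\mathbb Z^n}|b_R(\nu)-b_R*\widehat\chi(\nu)|^2\lesssim1 .
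\end{equation}

Fix $\xi$ and put $t=\big|R-|\xi|\big|$. We claim that
\begin{equation}\label{eq:shell}
|b_R(\xi)-b_R*\widehat\chi(\xi)|\lesssim R^{-\delta}(1+t)^{-n}.
\end{equation}
For all $\zeta$ we have $0\le b_R(\xi-\zeta)\lesssim R^{-\delta}(t+|\zeta|)^\delta$, and this proves the claim if $t\le1$. Let $t>1$. On $B(\xi,t/2)$ the function $b_R$ is smooth and $|\nabla^lb_R|\le C_lR^{-\delta}t^{\delta-l}$ for all $l\ge0$. Hence $b_R(\xi-\zeta)$ differs from its Taylor polynomial in $\zeta$ of degree $2n-1$ by at most $CR^{-\delta}t^{\delta-2n}|\zeta|^{2n}$. This follows from Taylor's theorem if $|\zeta|\le t/2$, and by estimating each term separately otherwise. Since $\widehat\chi$ is a Schwartz function with integral $1$ whose higher moments vanish, we get \eqref{eq:shell}.

For each integer $l\ge0$, at most $CR^{n-1}(1+l)^{n-1}$ lattice points satisfy $l\le\big|R-|\nu|\big|<l+1$. As $2\delta=n-1$, \eqref{eq:parseval} follows.
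\end{proof}

Averaging in $R$ localizes the kernel in space.

\begin{lemma}\label{lem:average}
Let $R\ge16$ and $2/R\le\rho\le1/4$. Then
\[
\|\kappa_{R,\rho}\|_1\approx\log(R\rho),\qquad \|\kappa_{R,\rho}\|_\infty\le R^n.
\]
Moreover, if $f\in L^\infty(\T^n)$ and $R\,|x-z|\log(R\rho)\le n$, then
\[
\Big|\int_{\re^n}f(z+y)\,\kappa_{R,\rho}(y)\,dy\Big|\lesssim\sup_{R/2\le t\le2R}|S_tf(x)|+\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
The first two estimates are immediate in polar coordinates. Next, average Lemma \ref{lem:model} over $t\in[R-1/\rho,R+1/\rho]\subset[R/2,2R]$. Changing the inner radius from $1/t$ to $1/R$ costs $O(\|f\|_\infty)$, and
\[
\frac\rho2\int_{R-1/\rho}^{R+1/\rho}e_t(y)\,dt=e_R(y)\,\frac{\sin(2\pi|y|/\rho)}{2\pi|y|/\rho}.
\]
The last factor is $1+O(|y|/\rho)$ for $|y|<\rho$ and $O(\rho/|y|)$ for $|y|\ge\rho$. Both errors have bounded integral against $|y|^{-n}\,dy$. This gives the assertion when $z=x$.

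In general, $\kappa_{R,\rho}$ has total variation $\lesssim R\log(R\rho)$, the jumps on the two boundary spheres contributing $O(R)$. So a translation by $x-z$ changes $\kappa_{R,\rho}$ by $O(1)$ in $L^1(\re^n)$.
\end{proof}

We also need the dyadic pieces of the kernel. Fix $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_{k\in\mathbb Z}\psi(2^kt)=1$ for $t>0$, and define
\[
G_T(y)=e_T(y)\,\psi(|y|),\qquad A_kf(x,R)=\int_{\re^n}f(x+2^{-k}y)\,G_{2^{-k}R}(y)\,dy .
\]
A change of variables and Lemma \ref{lem:model} show that
\begin{equation}\label{eq:pieces}
|S_Rf(x)|\lesssim\|f\|_\infty+\sum_{k=3}^{l}|A_kf(x,R)|,\qquad 2^l\le R<2^{l+1},\quad l\ge3 .
\end{equation}
The hypothesis $n\ge2$ is essential in part (c) below.

\begin{lemma}\label{lem:waves}
Let $T,T'\ge1$.
\begin{enumerate}
\item $G_T$ is supported in $B(0,2)$, $|G_T|\lesssim1$, and $|\nabla G_T|\lesssim T$.
\item If $U\subset\re^n$ is any closed cube of side $1$ and $h\in C^1(U)$, then
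\[
\Big|\int_UG_T\,h\Big|\lesssim T^{-1}\big(\|h\|_\infty+\|\nabla h\|_\infty\big).
\]
\item For $z\ne0$,
\[
\Big|\int_{\re^n}G_T(y)\,G_{T'}(y-z)\,dy\Big|\lesssim T^{-1}+(T|z|)^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), write
\[
\cos(2\pi T|y|-n\pi/2)=\frac1{2\pi T}\,\frac y{|y|}\cdot\nabla\sin(2\pi T|y|-n\pi/2)
\]
and use the divergence theorem on $U$.

For (c) we use Plancherel's theorem. If $|\xi|\le T/2$, the phases $\pm T|y|-\xi\cdot y$ are linear along each ray from the origin, with slope at least $T/2$ in absolute value. Integrating by parts along rays gives $|\widehat{G_T}(\xi)|\lesssim T^{-n-1}$. So the frequencies $|\xi|\le T/2$ contribute $O(T^{-1})$, by the Cauchy--Schwarz inequality. Both $\widehat{G_T}$ and $\widehat{G_{T'}}$ are radial, and the mean of $e^{2\pi iz\cdot\xi}$ over the sphere $|\xi|=s$ is $O((1+s|z|)^{-(n-1)/2})$. Since $n\ge2$, the frequencies $|\xi|>T/2$ contribute at most $C(T|z|)^{-1/2}\|G_T\|_2\|G_{T'}\|_2$.
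\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove the following more precise statement.

\begin{theorem}\label{thm:general}
For $E\subset\T^n$, $n\ge2$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thm:main} are equivalent to each other and to each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item Some thin family captures every point of $E$.
\item Some sieve captures every point of $E$.
\end{enumerate}
\end{theorem}

It is obvious that (b) implies (a). We will show that (a)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(b), and then that (e)$\Rightarrow$(c)$\Rightarrow$(d).

\subsection{Divergence implies the existence of a thin family}\label{sub:ad}

Let $f\in C(\T^n)$ with $\|f\|_\infty\le1$. Given $k\ge3$, $P\in\dd_k$ and an integer $j\ge1$, let $\mathcal Q(P,j)$ be the collection of cubes $Q\in\dd_{k+\lfloor j/2\rfloor}$, $Q\subset P$, such that
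\begin{equation}\label{eq:large}
|A_kf(x,R)|>j^{-2}\qquad\text{for some }x\in Q\text{ and some }R\in[2^{k+j},2^{k+j+1}).
\end{equation}

\begin{lemma}\label{lem:large}
There is $j_0$, depending only on $n$, such that for $j\ge j_0$, $k\ge3$ and $P\in\dd_k$,
\[
|P|\;\#\mathcal Q(P,j)\lesssim j^4\int_{5P}|\Ex_{k+2j}f-\Ex_kf|^2 .
\]
\end{lemma}

We first show how the lemma gives the desired implication.

\begin{proof}[Proof of Theorem \ref{thm:general}: {\rm(a)}$\Rightarrow${\rm(d)}]
Let $f$ be as in (a), normalized so that $\|f\|_\infty\le1$. Let $\Pi$ consist of the pairs $(P,Q)$ with $Q\in\mathcal Q(P,j)$, where $j\ge j_0$, $k\ge3$ and $P\in\dd_k$. Such a pair has depth $\lfloor j/2\rfloor$.

We check that $\Pi$ is thin. If $R\in[2^{k+j},2^{k+j+1})$, Lemma \ref{lem:waves}(a),(b) gives
\[
|A_kf(x,R)|\le C\sup_{|y|\le2^{1-k}}|f(x+y)-f(x)|+C2^{-j}.
\]
Increasing $j_0$ if needed, the last term is at most $j^{-2}/2$. Since $f$ is uniformly continuous, for each $j$ only finitely many $k$ can occur in \eqref{eq:large}. So there are finitely many pairs of each depth.

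Next let $P_0\in\dd_{k_*}$. We lift the cubes to $\re^n$, where $5P_0$ is a union of $5^n$ cubes of $\dd_{k_*}$. The differences $\Ex_{k+1}f-\Ex_kf$, $k\ge k_*$, are orthogonal in $L^2(5P_0)$. By Lemma \ref{lem:large},
\[
\sum_{P\subset P_0}|P|\;\#\mathcal Q(P,j)
\lesssim j^4\sum_{k\ge k_*}\int_{5P_0}|\Ex_{k+2j}f-\Ex_kf|^2
\lesssim j^5\,|P_0| .
\]
Therefore $N(d)\lesssim(1+d)^5$, and $\Pi$ is thin.

It remains to prove that $S_Rf(x)\to f(x)$ if $x$ is not captured. For such an $x$ there is $k_x\ge3$ such that
\begin{equation}\label{eq:small}
|A_kf(x,R)|\le j^{-2}\qquad\text{if }k\ge k_x,\ j\ge j_0,\ R\in[2^{k+j},2^{k+j+1}).
\end{equation}
Fix $J\ge j_0$ and a trigonometric polynomial $h$ with $\varepsilon:=\|f-h\|_\infty\le1$. Let $2^l\le R<2^{l+1}$, apply \eqref{eq:pieces} to $f-h$, and write $j=l-k$. There are at most $k_x+J$ terms with $k<k_x$ or $j<J$, and each is $O(\varepsilon)$. For the other terms, \eqref{eq:small} and Lemma \ref{lem:waves}(b) give
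\[
|A_k(f-h)(x,R)|\le j^{-2}+C2^{-j}\|h\|_\infty+C2^{-l}\|\nabla h\|_\infty .
\]
Since $S_Rh\to h$, $\|h\|_\infty\le2$ and $l2^{-l}\to0$, we conclude that
\[
\limsup_{R\to\infty}|S_Rf(x)-f(x)|\lesssim(k_x+J)\,\varepsilon+J^{-1}.
\]
Let $\varepsilon\to0$ and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Lift to $\re^n$ and dilate by $2^k$, so that $P$ becomes a cube of side $1$. Write $F=f(2^{-k}\,\cdot)$ and
\[
g=(\Ex_{2j}F-\Ex_0F)\,\mathbf 1_{5P}.
\]
Then $\|g\|_2^2\lesssim1$, and we must show that $\#\mathcal Q(P,j)\lesssim j^4\|g\|_2^2$.

Assume that $\mathcal Q(P,j)$ is non-empty. Sorting its cubes by the parities of their integer coordinates, we find $M\ge2^{-n}\#\mathcal Q(P,j)$ of them at mutual distances at least $2^{-j/2}$. By \eqref{eq:large}, they contain points $x_1,\dots,x_M$ such that
\[
\Big|\int F\,W_i\Big|>j^{-2},\qquad W_i:=G_{T_i}(\cdot-x_i),\qquad T_i\in[2^j,2^{j+1}).
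\]
Each $W_i$ is supported in $5P$. By Lemma \ref{lem:waves}(a),
\[
\Big|\int(F-\Ex_{2j}F)\,W_i\Big|=\Big|\int F\,(W_i-\Ex_{2j}W_i)\Big|\lesssim2^{-2j}T_i\lesssim2^{-j}.
\]
By Lemma \ref{lem:waves}(b), also $|\int W_i\,\Ex_0F|\lesssim2^{-j}$. Hence $|\int gW_i|\ge j^{-2}/2$ if $j_0$ is large.

Lemma \ref{lem:waves}(c) gives $|\int W_iW_{i'}|\lesssim2^{-j/4}$ for $i\ne i'$. With suitable unimodular numbers $\epsilon_i$ we obtain
\[
\frac{M^2}{4j^4}\le\Big|\int g\sum_{i=1}^M\epsilon_iW_i\Big|^2\le C\|g\|_2^2\,\big(M+2^{-j/4}M^2\big).
\]
Since $\|g\|_2^2\lesssim1$, the term containing $M^2$ can be absorbed in the left-hand side if $j_0$ is large. Thus $M\lesssim j^4\|g\|_2^2$.
\end{proof}

\subsection{A thin family yields a sieve}\label{sub:de}

\begin{proof}[Proof of Theorem \ref{thm:general}: {\rm(d)}$\Rightarrow${\rm(e)}]
Let $\Pi$ be thin and put $\theta=2/3$.

\smallskip
\noindent\textbf{Step 1: Choice of the scales.}
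Since $\limsup N(d)^{1/d}\le1$, there are integers $d_2<d_3<\cdots$ such that $d_m\ge4m$ and
\begin{equation}\label{eq:dm}
2^{2nm}\sum_{d\ge d_m}N(d)\,\theta^{d/m-2}\le2^{-m-2},\qquad m\ge2 .
\end{equation}
Discard the pairs with $\ell(P)>1/4$, and the finitely many pairs of depth less than $d_2$. This does not change the set of captured points. Say that a pair has \emph{class} $m$ if its depth lies in $[d_m,d_{m+1})$. Each class is finite.

Starting from $k_0=2$, we use the gap $2$ until $2^{-k_p}$ is smaller than $\ell(Q)$ for all pairs of class $2$. Then we use the gap $3$ until the same holds for class $3$, and so on, using each gap at least once. In this way $m_p\uparrow\infty$, and
\begin{equation}\label{eq:slow}
m_p\le m\quad\text{whenever some pair of class $m$ has }\ell(Q)\le2^{-k_p}.
\end{equation}
We refer to the cubes of $\dd_{k_p}$ as generation $p$. The \emph{children} of such a cube are the cubes of generation $p+1$ contained in it.

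Let $\pi=(P,Q)$ have class $m$ and depth $d$, with $P\in\dd_k$. Let $p(\pi)$ be the smallest $p$ with $k_p\ge k$, and $q(\pi)$ the largest $q$ with $k_q\le k+d$. By \eqref{eq:slow},
\begin{equation}\label{eq:height}
k_{p(\pi)}-k<m,\qquad k+d-k_{q(\pi)}<m,\qquad q(\pi)-p(\pi)\ge\frac dm-2>0 .
\end{equation}
Let $P_\pi$ and $Q_\pi$ be the cubes of generations $p(\pi)$ and $q(\pi)$ which contain $Q$. Then $Q\subset Q_\pi\subsetneq P_\pi\subset P$. We claim that, for every $V_0$ of generation $r$,
\begin{equation}\label{eq:input}
\sum_{\pi:\ P_\pi\subset V_0}\theta^{\,q(\pi)-p(\pi)}\,|P_\pi|\le\frac18\,2^{-nk_{r+1}} .
\end{equation}
Indeed, suppose that $\pi=(P,Q)$ has class $m$ and $P_\pi\subset V_0$. Then $m_r\le m$ by \eqref{eq:slow}. By \eqref{eq:height}, $P$ lies in the dyadic ancestor of $V_0$ of side $\min\{1,2^m\ell(V_0)\}$. So, by \eqref{eq:dm}, class $m$ contributes at most
\[
2^{nm}|V_0|\sum_{d\ge d_m}N(d)\,\theta^{d/m-2}\le2^{-m-2}\,2^{-nm}|V_0|\le2^{-m-2}\,2^{-nk_{r+1}} .
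\]
Summing over $m\ge2$ proves \eqref{eq:input}. In particular, for every cube $V$ of any generation,
\begin{equation}\label{eq:u}
u(V):=\sum_{\pi:\ P_\pi=V}\theta^{\,q(\pi)-p(\pi)}\le\frac18 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: The selection.}
By induction on $p$, we attach to each $V$ of generation $p$ a set $\cA(V)$ of \emph{active} pairs $\pi$, all satisfying $Q_\pi\subset V\subset P_\pi$, in such a way that
\begin{equation}\label{eq:Phi}
\Phi(V):=\sum_{\pi\in\cA(V)}\theta^{\,q(\pi)-p}\le\frac78 .
\end{equation}
In generation $0$ we take $\cA(V)=\{\pi:P_\pi=V\}$, and \eqref{eq:Phi} follows from \eqref{eq:u}.

Suppose that $\cA(V)$ has been defined for some $V$ of generation $p$. As $\Phi(V)<1$, no $\pi\in\cA(V)$ has $Q_\pi=V$. So each such $Q_\pi$ lies in exactly one child $W$ of $V$. Let $\Phi(V,W)$ be the part of the sum in \eqref{eq:Phi} which corresponds to $W$.

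We put $V$ in $\cH_p$ if and only if $\Phi(V)\ge1/2$. In that case we let $V'$ be a child for which $\Phi(V,V')$ is largest, and we set
\[
\cA(V')=\{\pi:P_\pi=V'\}.
\]
Then $\Phi(V')\le1/8$. For all other children $W$ of $V$, and for all children if $V\notin\cH_p$, we set
\[
\cA(W)=\{\pi\in\cA(V):Q_\pi\subset W\}\cup\{\pi:P_\pi=W\}.
\]
For these children $\Phi(V,W)\le1/2$, either because $\Phi(V)<1/2$, or because $\Phi(V,W)\le\Phi(V)/2$. Hence
\[
\Phi(W)=\theta^{-1}\Phi(V,W)+u(W)\le\frac34+\frac18,
\]
which closes the induction.

Every pair $\pi=(P,Q)$ is active at $P_\pi$ and is not active at $Q_\pi$. Along the chain of cubes from $P_\pi$ down to $Q_\pi$, it can only be dropped on passing from some $V\in\cH_p$ to $V'$. Thus there is such a $V$ with $Q\subset V'\subset V\subset P$. Consequently, a point captured by $\Pi$ lies in infinitely many of the cubes $V'$.

\smallskip
\noindent\textbf{Step 3: The packing condition.}
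Let $V_0$ have generation $r$. Since $\Phi\ge1/2$ on each $\cH_p$,
\[
\sum_{p>r}\ \sum_{V\in\cH_p,\ V\subset V_0}|V|
\le2\sum_{p>r}\ \sum_{V\in\dd_{k_p},\ V\subset V_0}\ \sum_{\pi\in\cA(V)}\theta^{\,q(\pi)-p}\,|V| .
\]
We evaluate the triple sum one pair at a time. A pair is active at no more than one cube of each generation. From generation $p$ to the next, its term is multiplied by $\theta^{-1}2^{-nm_p}\le1/2$, or disappears. Every pair which occurs either belongs to $\cA(V_0)$ or has $P_\pi\subsetneq V_0$. The pairs of the first kind contribute at most
\[
2\theta^{-1}\Phi(V_0)\,2^{-nk_{r+1}}\le3\cdot2^{-nk_{r+1}}.
\]
Those of the second kind contribute at most twice the sum in \eqref{eq:input}, that is, at most $\frac14\,2^{-nk_{r+1}}$. Since $2(3+\frac14)\le7$, we have proved \eqref{eq:sieve}.
\end{proof}

\subsection{A sieve produces divergence}\label{sub:eb}

The function will be provided by the following gliding hump lemma, whose proof is given after its application.

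\begin{lemma}\label{lem:glue}
Let $\cG_1,\cG_2,\dots$ be finite families of real functions in $L^1(\T^n)$. Suppose that for each $b$ there are pairwise disjoint Borel sets $F_\kappa$, $\kappa\in\cG_b$, with $\int_{F_\kappa}|\kappa|\ge\frac78\|\kappa\|_1$. Then there is a real $f\in C(\T^n)$ with $\|f\|_\infty\le1$ such that
\[
\Big|\int f\kappa\Big|\ge\frac14\,5^{-b}\,\|\kappa\|_1\qquad\text{for all }b\ge1\text{ and }\kappa\in\cG_b .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}: {\rm(e)}$\Rightarrow${\rm(b)}]
Fix a sieve which captures every point of $E$. For $V\in\cH_p$ set
\[
\rho_p=2^{-k_p},\qquad R_p=2^{k_p+m_p/2},\qquad \kappa_V=\kappa_{R_p,\rho_p}(\cdot-x_{V'}).
\]
We regard $\kappa_V$ as a function on $\T^n$. It vanishes outside $3V$. If $x\in V'$, then $R_p|x-x_{V'}|\le\sqrt n\,2^{-m_p/2}$, while $R_p\rho_p=2^{m_p/2}$. So for all large $p$, Lemma \ref{lem:average} gives $\|\kappa_V\|_1\approx m_p$ and
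\begin{equation}\label{eq:test}
\Big|\int f\kappa_V\Big|\lesssim\sup_{t\ge R_p/2}|S_tf(x)|+\|f\|_\infty,\qquad x\in V',\quad f\in C(\T^n).
\end{equation}

We now remove from $3V$ the supports belonging to later generations. Put
\[
F_V=3V\setminus\bigcup_{q>p}\ \bigcup_{W\in\cH_q}3W .
\]
If $3W$ meets $3V$, with $W$ as in this union, then $W$ lies in one of the at most $5^n$ cubes of $\dd_{k_p}$ contained in $5V$. By \eqref{eq:sieve}, $|3V\setminus F_V|\lesssim2^{-nk_{p+1}}$, and therefore
\[
\int_{3V\setminus F_V}|\kappa_V|\lesssim R_p^n\,2^{-nk_{p+1}}=2^{-nm_p/2}.
\]
For all large $p$ this is at most $\frac18\|\kappa_V\|_1$.

Give the cube $2^{-k}(\nu+[0,1)^n)$, $k\ge2$, the color $\nu\bmod4$. There are $4^n$ colors. The sets $F_V$ which correspond to one color are pairwise disjoint. Indeed, for different generations this holds by construction, and within a generation the cubes $3V$ are already disjoint.

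Choose $p_1<p_2<\cdots$ so that the preceding estimates hold for $p\ge p_1$ and
\[
m_{p_s}\ge s\,5^{4^ns},\qquad s\ge1 .
\]
Split the finite family $\{\kappa_V:V\in\cH_p,\ p_s\le p<p_{s+1}\}$ according to color into families $\cG_b$, $4^n(s-1)<b\le4^ns$. Lemma \ref{lem:glue} yields a real continuous $f$ with $\|f\|_\infty\le1$ and
\[
\Big|\int f\kappa_V\Big|\gtrsim5^{-4^ns}\,m_p\ge s,\qquad V\in\cH_p,\quad p_s\le p<p_{s+1}.
\]
Every $x\in E$ lies in $V'$ for cubes $V$ of arbitrarily late generations. By \eqref{eq:test}, $\limsup_{R\to\infty}|S_Rf(x)|=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
We construct real continuous functions $g_b$, $|g_b|\le1$, by induction. Given $g_1,\dots,g_{b-1}$, choose for each $\kappa\in\cG_b$ a sign $\epsilon_\kappa\in\{-1,1\}$ such that
\[
\epsilon_\kappa\int\kappa\,\sum_{a<b}5^{-a}g_a\ge0 .
\]
The function $h=\sum_{\kappa\in\cG_b}\epsilon_\kappa\sgn(\kappa)\mathbf 1_{F_\kappa}$ satisfies $|h|\le1$ and $\epsilon_\kappa\int h\kappa\ge\frac34\|\kappa\|_1$ for all $\kappa\in\cG_b$. Since $\cG_b$ is finite, a sufficiently fine mollification $g_b$ of $h$ satisfies $\epsilon_\kappa\int g_b\kappa\ge\frac12\|\kappa\|_1$ for all $\kappa\in\cG_b$. Let $f=\sum_b5^{-b}g_b$. As $\sum_{a>b}5^{-a}=\frac145^{-b}$, we get $\epsilon_\kappa\int f\kappa\ge(\frac12-\frac14)5^{-b}\|\kappa\|_1$.
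\end{proof}

\subsection{The dyadic and the Euclidean conditions are equivalent}\label{sub:c}

\begin{proof}[Proof of Theorem \ref{thm:general}: {\rm(e)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(d)}]
Given a sieve and $V\in\cH_p$, let
\[
B_V=B(x_{V'},\sqrt n\,\ell(V'))\supset V',\qquad \lambda_V=2^{m_p}/\sqrt n .
\]
Then $\lambda_VB_V$ has radius $\ell(V)$, and $\lambda_V\to\infty$ since each $\cH_p$ is finite. Given $x$ and $r$, let $p$ be the first generation with $2^{-k_p}\le r$. If $\ell(V)\le r$ and $|x_{V'}-x|<r$, then $V$ lies in a cube $V_0\in\dd_{k_p}$ which meets $B(x,r)$. By \eqref{eq:sieve}, the cubes $V$ inside one such $V_0$ have total measure at most $8|V_0|$. The cubes $V_0$ are disjoint and contained in $B(x,(1+\sqrt n)r)$. So $\{\lambda_VB_V\}$ is a Carleson family, and (c) holds.

Now assume (c), with $B_i=B(x_i,r_i)$ and $\rho_i=\lambda_ir_i$. Discarding finitely many balls, we may suppose that $\lambda_i\ge4$. At most $3^n$ dyadic cubes $Q$ with $r_i<\ell(Q)\le2r_i$ meet $B_i$. Pair each of them with its ancestor $P$ such that $\rho_i/2<\ell(P)\le\rho_i$. The depth is at least $\log_2\lambda_i-2$, so there are finitely many pairs of each depth. If $P\subset P_0$, then $\rho_i\le2\ell(P_0)$ and $\dist(x_i,P_0)\le\ell(P_0)$. Hence the Carleson condition gives $\sup_dN(d)<\infty$, and the family is thin. Finally $\rho_i\to0$, because $\sum_i\rho_i^n<\infty$, so every point of $E$ is captured.
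\end{proof}

This completes the proofs of Theorems \ref{thm:general} and \ref{thm:main}.

\section{Proof of Theorems \ref{thm:sets} and \ref{thm:measures}}\label{sec:appl}

Both results are consequences of Theorem \ref{thm:general}, and no further Fourier analysis is involved.

\begin{proof}[Proof of Theorem \ref{thm:sets}{\rm(a)}]
Let $F$ be uniformly perfect, with constants $\Lambda$ and $r_0$, and fix a sieve. It suffices to find a point of $F$ which is not captured.

Put $L=3^n+1$. Given $z\in F$ and $0<r<r_0$, choose points $z^1,\dots,z^L\in F$ with
\[
r(2\Lambda)^{-t}\le|z^t-z|\le\Lambda r(2\Lambda)^{-t}.
\]
They lie within distance $r/2$ of $z$, and their mutual distances are at least $\gamma r$, where $\gamma=\frac12(2\Lambda)^{-L}$.

Write $\ell_p=2^{-k_p}$. Take $p_0$ so large that $\ell_{p_0}<r_0$ and $(2+\sqrt n)2^{-m_p}<\gamma$ for $p\ge p_0$, and pick any $z_{p_0}\in F$. Suppose that $z_p\in F$ has been chosen. The closed ball $\overline B(z_p,\ell_p)$ meets at most $3^n$ cubes of $\dd_{k_p}$, hence at most $3^n$ of the cubes $V'$ with $V\in\cH_p$. Construct $z^1,\dots,z^L$ as above with $z=z_p$ and $r=\ell_p$. The balls $\overline B(z^t,\ell_{p+1})$ are contained in $\overline B(z_p,\ell_p)$, and no cube of side $\ell_{p+1}$ meets two of them. So one of these balls misses $V'$ for all $V\in\cH_p$. Let $z_{p+1}$ be its center.

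The nested balls $\overline B(z_p,\ell_p)$ shrink to a point of $F$. This point lies in no $V'$ with $V\in\cH_p$, $p\ge p_0$, so it is not captured.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}{\rm(b)}]
We may assume that $E\neq\emptyset$. We first claim that, given $\lambda>1$ and $\varepsilon>0$, there is a finite cover of $E$ by balls $B(x_i,r_i)$, with $x_i\in E$ and $r_i<\varepsilon$, such that
\begin{equation}\label{eq:sep}
|x_i-x_{i'}|>\lambda\min\{r_i,r_{i'}\}\qquad\text{for }i\ne i'.
\end{equation}
To see this we define compact sets $F_\alpha\subset E$ by transfinite recursion, starting with $F_0=E$ and taking intersections at limit ordinals. If $F_\alpha\ne\emptyset$, it is not uniformly perfect. So there are $x_\alpha\in F_\alpha$ and $0<r_\alpha<\varepsilon$ such that $F_\alpha$ misses $\{y:r_\alpha\le|y-x_\alpha|\le\lambda r_\alpha\}$. Put $F_{\alpha+1}=F_\alpha\setminus B(x_\alpha,r_\alpha)$. The sets decrease strictly, so they eventually become empty. Thus the open balls $B(x_\alpha,r_\alpha)$ cover $E$. If $\alpha<\beta$, then $x_\beta\in F_{\alpha+1}$, and hence $|x_\beta-x_\alpha|>\lambda r_\alpha$. Any finite subcover proves the claim.

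Apply the claim successively with $\lambda=2,3,\dots$. At each stage take $\varepsilon$ so small that the dilated radii $\rho_i=\lambda r_i$ are less than $1/4$, and less than half of all the dilated radii of earlier stages. Every point of $E$ is covered at every stage, and the dilation factors tend to infinity. It remains to check that the balls $B(x_i,\rho_i)$ from all stages form a Carleson family.

For each $k$, the balls with $2^{-k-1}<\rho_i\le2^{-k}$ come from a single stage. By \eqref{eq:sep} they have bounded overlap. By porosity, $B(x_i,\rho_i)$ contains a ball $D_i$ of radius $\eta\rho_i/2$ on which
\[
\eta\rho_i/2\le\dist(\cdot,E)\le\rho_i .
\]
So a given point can belong to $D_i$ only for $\rho_i$ in a bounded number of dyadic ranges. Hence the $D_i$ have bounded overlap, with a constant depending on $n$ and $\eta$. If $|x_i-x|<r$ and $\rho_i\le r$, then $D_i\subset B(x,2r)$. The Carleson condition follows by comparing volumes.
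\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}{\rm(c)}]
Since $E$ is compact and has dimension zero, for each $s\ge1$ it has a finite cover by dyadic cubes $Q$ with $\sum\ell(Q)^{1/s}\le2^{-s}$. Taken together, these cubes satisfy $\sum\ell(Q)^\alpha<\infty$ for every $\alpha>0$. Pair each such $Q\in\dd_l$ with its ancestor $P\in\dd_{\lfloor l/2\rfloor}$. A pair of depth $d$ has $\ell(Q)\ge2^{-2d}$. So for every $\alpha>0$ there are at most $C_\alpha2^{2\alpha d}$ pairs of depth $d$, and this number also bounds $N(d)$. The family is therefore thin, and it captures every point of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
By Theorem \ref{thm:main}(c) and the Borel--Cantelli lemma, every set of divergence has Lebesgue measure zero. This recovers Stein's theorem for continuous functions and settles the case of an absolutely continuous $\mu$. If $\mu$ is not absolutely continuous we pass to its singular part. So it is enough to prove the last assertion of the theorem, for a singular probability measure $\mu$.

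Choose compact Lebesgue null sets $K_s$, $s\ge1$, with $\mu(K_s)\ge1-2^{-s}$. We build a family of pairs in stages $s=1,2,\dots$. Stage $s$ consists of $T_s$ rounds, where $(1-2^{-ns})^{T_s}\le2^{-s}$. Number all the rounds consecutively by $t=1,2,\dots$, and put $l_0=0$.

Suppose that round $t$ belongs to stage $s$. Since $K_s$ is compact and null, we can choose $l_t>l_{t-1}$ so that the cubes $P\in\dd_{l_t}$ which meet $K_s$ satisfy
\begin{equation}\label{eq:cover}
\sum_P|P|\le2^{-t}\,2^{-nl_{t-1}} .
\end{equation}
Let $X$ be the part of $K_s$ not covered by the cubes $Q$ selected in the earlier rounds of stage $s$. In each of the cubes $P$, select a cube $Q\in\dd_{l_t+s}$ for which $\mu(Q\cap X)$ is largest, and add $(P,Q)$ to the family.

Each round of stage $s$ covers at least the fraction $2^{-ns}$ of $\mu(X)$. Hence the cubes $Q$ of that stage cover a set of $\mu$-measure at least $1-2^{1-s}$. By the Borel--Cantelli lemma, $\mu$-almost every point is captured.

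The pairs of depth $s$ are those of stage $s$, and they are finite in number. Given $P_0\in\dd_l$, let $t_0\ge1$ be the first round with $l_{t_0}\ge l$. No cube $P$ of an earlier round is contained in $P_0$. The cubes $P\subset P_0$ of round $t_0$ have total measure at most $|P_0|$. By \eqref{eq:cover}, those of a round $t>t_0$ have total measure at most $2^{-t}|P_0|$. Thus $N(d)\le2$ for all $d$, and the family is thin. The implication (d)$\Rightarrow$(b) in Theorem \ref{thm:general} finishes the proof.
\end{proof}

\end{document}
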